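\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{A commutator-free proof of the reconstruction formulas for symmetric differentials on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Monard's Fredholm equations for the geodesic ray transform of symmetric $k$-differentials and of their transverse derivatives on a non-trapping surface. For $k=0$ these are the Pestov--Uhlmann formulas. Earlier proofs obtain the two equations by separate computations with commutators of a fiberwise Hilbert transform. Here both follow from one observation: the transport equation is a sum of three terms whose fiberwise frequencies lie above, at and below $k$, so each term vanishes.
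\end{abstract}

\section{Introduction}

Tomography in a medium of variable wave speed leads to the problem of recovering a function or a tensor field from its integrals along geodesics. Let $(M,g)$ be a compact oriented Riemannian surface with smooth boundary, unit circle bundle $SM$ and geodesic flow $\varphi_t$. We assume that it is {\em non-trapping}, that is, the time $\tau(x,v)$ at which the geodesic issued from $(x,v)$ first leaves $M$ is bounded on $SM$. With $\nu$ the inner unit normal, let $\partial_\pm SM=\{(x,v)\in\partial SM:\ \pm g(v,\nu)\ge0\}$. The ray transform of a function $F$ on $SM$ is
\begin{align*}
IF(x,v)=\int_0^{\tau(x,v)}F(\varphi_t(x,v))\,dt,\qquad (x,v)\in\partial_+SM.
\end{align*}

For a function $f$ on $M$, Pestov and Uhlmann \cite{PU04} expressed $f+W^2f$ in terms of $If$, where $W$ is an explicit error operator, and found a companion formula for solenoidal vector fields. Krishnan \cite{Kr} showed that near metrics of constant curvature these equations can be solved by Neumann series. Monard \cite[Theorem 5.2]{M14} extended both formulas to integrands $f$ and $X_\perp h$, where $f$ and $h$ are differentials of any order $k\in\Zm$. The formulas were later rederived for $k=0$ in \cite[Sec.~2.2]{M16} and \cite[Ch.~9]{PSU23}, and extended to hyperbolic trapping in \cite{GM} and to connections in \cite{MP}.

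All these proofs rest on the commutator formula of \cite{PU05} or on variants of it. In \cite{M14}, the commutators $[H_{(k)},X]$ and $[H_{(k)},X_\perp]$ of a shifted Hilbert transform are computed case by case. The first is applied twice to get the equation for $f$, and a second computation, using both, gives the equation for $h$. The streamlined derivations in \cite{M16,MP} use the two commutators together with further operator identities, found by expanding $[H^2,X]$ in two ways.

\medskip
This note proves Monard's theorem without any of these identities. We attach to a solution $u$ of the transport equation a conjugate $\tu$, such that $u+i\tu$ and $u-i\tu$ have one-sided Fourier series. A single comparison of frequencies then gives both a transport equation for $\tu$ and the expression of the unknowns in terms of $\tu$. Integrating that equation along geodesics yields the two formulas. The only input from the geometry of $SM$ is that $X\pm iX_\perp$ shifts frequencies by $\pm1$.

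The plan of integrating a transport equation for the Hilbert transform of $u$ is that of \cite{PU04}, and the shifted transform is taken from \cite{M14}. One-sided solutions are a classical tool in the Euclidean theory \cite{ABK,No}, and truncated Fourier series of transport solutions are used in \cite{PSU13}. The closest precedent is Salo and Uhlmann \cite[Sec.~3]{SU}, who reach $f+W^2f$ through functions of the form $(Id\pm iH)u_-$, whose derivatives they compute with the commutator formula. The contribution here is the argument of Lemma \ref{lem:conj}, which removes such computations and covers both equations at once. The other results of \cite{M14}, on injectivity and on the error operators for simple metrics, are neither used nor reproved.

\paragraph{Outline.} Section \ref{sec:SM} fixes notation on the circle bundle, and Section \ref{sec:conj} contains the frequency argument. In Section \ref{sec:Fred} we state and prove the formulas (Theorem \ref{thm:main}), and then check that their terms are well defined, whether or not the boundary is convex. Section \ref{sec:comments} collects some comments.

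\section{Fourier analysis on the unit circle bundle}\label{sec:SM}

Let $X$ generate the geodesic flow, let $V$ generate the rotations of the fibers, and set $X_\perp=[X,V]$, so that $[V,X_\perp]=X$. A function $u\in C^\infty(SM)$ has a fiberwise Fourier series
\begin{align*}
u=\sum_{j\in\Zm}u_j,\qquad u_j\in\Omega_j:=C^\infty(SM)\cap\ker(V-ij).
\end{align*}
The {\em degrees} of $u$ are the integers $j$ with $u_j\ne0$. The Guillemin--Kazhdan operators $\eta_\pm=\frac12(X\pm iX_\perp)$ of \cite{GK} satisfy $V\eta_\pm=\eta_\pm(V\pm i)$, and therefore
\begin{align}
(\eta_\pm u)_j=\eta_\pm u_{j\mp1}.\label{eq:shift}
\end{align}
In particular, $(Xu)_j$ and $(X_\perp u)_j$ depend only on $u_{j-1}$ and $u_{j+1}$.

For a sign $\eps=\pm$, the part of $u$ of parity $\eps$ is $u_\eps(x,v)=\frac12(u(x,v)+\eps u(x,-v))$. Elements of $\Omega_k$ have parity $\sigma_k$, the sign of $(-1)^k$, and both $X$ and $X_\perp$ reverse parity.

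From now on $k\in\Zm$ is fixed. The shifted Hilbert transform is
\begin{align*}
H_{(k)}u=-i\sum_{j\in\Zm}\sgn(j-k)\,u_j,\qquad \sgn 0=0.
\end{align*}
It preserves smoothness and parity. It acts on each fiber separately, so it is also defined on $\partial SM$ and commutes with restriction to $\partial SM$.

\section{Conjugate solutions of the transport equation}\label{sec:conj}

\begin{lemma}\label{lem:conj}
Let $u\in C^\infty(SM)$ and $f,h\in\Omega_k$ satisfy $Xu=-f-X_\perp h$. Then $\tu:=H_{(k)}u-h$ satisfies
\begin{align}
X\tu=-(X_\perp u)_k-X_\perp u_k,\qquad (X_\perp\tu)_k=-f,\qquad \tu_k=-h.\label{eq:conj}
\end{align}
\end{lemma}

\begin{proof}
Write $Tp:=(X_\perp p)_k+X_\perp p_k$. If $p$ has only degrees $\ge k$, then $Tp$ and $X_\perp p$ agree in degrees $\le k$, because $X_\perp p_k$ has no component of degree $k$ and only $p_k$ contributes to lower degrees. In those degrees $(X+iT)p$ thus agrees with $2\eta_+p$, which vanishes there by \eqref{eq:shift}. So $(X+iT)p$ has only degrees $>k$. Symmetrically, if $p$ has only degrees $\le k$, then $(X-iT)p$ has only degrees $<k$.

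By the definition of $H_{(k)}$, we have $\tu_k=-h$, the function $u+i\tu$ has only degrees $\ge k$, and $u-i\tu$ has only degrees $\le k$. Set
\begin{align*}
A_\pm:=(X\pm iT)(u\pm i\tu)=(Xu-T\tu)\pm i(X\tu+Tu).
\end{align*}
The transport equation gives $Xu-T\tu=-f-(X_\perp\tu)_k$, that is,
\begin{align*}
\underbrace{A_+}_{\text{degrees }>k}\ +\ \underbrace{2\big(f+(X_\perp\tu)_k\big)}_{\text{degree }k}\ +\ \underbrace{A_-}_{\text{degrees }<k}\ =\ 0.
\end{align*}
Hence all three terms vanish. The middle one gives $(X_\perp\tu)_k=-f$, and $A_+-A_-=0$ gives $X\tu=-Tu$.
\end{proof}

\section{The Fredholm equations on $\Omega_k$ and $X_\perp\Omega_k$}\label{sec:Fred}

\subsection{Integration along geodesics}

For $F$ on $SM$, let $u^F=\int_0^\tau F\circ\varphi_t\,dt$ be the solution of
\begin{align}
Xu=-F,\qquad u|_{\partial_-SM}=0.\label{eq:transport}
\end{align}
We extend $IF$ by zero to $\partial SM$, so that $IF=u^F|_{\partial SM}$. For $w$ on $\partial_+SM$, let $w_\psi$ be its extension to $SM$ that is constant along geodesics.

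\begin{lemma}\label{lem:int}
Let $a\in C^\infty(SM)$ have parity $\eps$, and set $F=-Xa$ and $w=a|_{\partial_+SM}$. Then $a=(u^F+w_\psi)_\eps$.
\end{lemma}

\begin{proof}
If the geodesic through $(x,v)$ exits at $(y,\xi)$, then the one through $(x,-v)$ enters at $(y,-\xi)$. Hence
\begin{align*}
(a-u^F)(x,v)=a(y,\xi)=\eps a(y,-\xi)=\eps w_\psi(x,-v).
\end{align*}
The part of parity $\eps$ of the right-hand side is $(w_\psi)_\eps$.
\end{proof}

\subsection{The two formulas}

The error operators are defined on $\Omega_k$ by
\begin{align*}
W_kf:=(X_\perp u^f)_k,\qquad W_k^\star h:=(u^{X_\perp h})_k.
\end{align*}
The star is only notation here, as adjointness plays no role. The following is Theorem 5.2 of \cite{M14}.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be non-trapping, let $k\in\Zm$, and let $f,h\in\Omega_k$ with $h$ vanishing over $\partial M$. Then
\begin{align}
f+W_k^2f&=-(X_\perp w^{(f)}_\psi)_k, & w^{(f)}&:=H_{(k)}(If)_{-\sigma_k}\big|_{\partial_+SM},\label{eq:f}\\
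h+(W_k^\star)^2h&=-(w^{(h)}_\psi)_k, & w^{(h)}&:=H_{(k)}(I[X_\perp h])_{\sigma_k}\big|_{\partial_+SM}.\label{eq:h}
\end{align}
\end{theorem}

If $\partial M$ is strictly convex, the functions $u$ and $\tu$ below are smooth and the formulas hold pointwise. Otherwise derivatives are taken in the weak sense. Both points are checked in Section \ref{sec:sense}.

\begin{proof}
{\bf Proof of \eqref{eq:f}:} The function $u=(u^f)_{-\sigma_k}$ satisfies $Xu=-f$, $u_k=0$ and $(X_\perp u)_k=W_kf$. Its conjugate $\tu=H_{(k)}u$ has parity $-\sigma_k$, equals $w^{(f)}$ on $\partial_+SM$, and solves $X\tu=-W_kf$ by Lemma \ref{lem:conj}. Lemma \ref{lem:int} gives $\tu=(u^{W_kf}+w^{(f)}_\psi)_{-\sigma_k}$. So by \eqref{eq:conj},
\begin{align*}
-f=(X_\perp\tu)_k=W_k^2f+(X_\perp w^{(f)}_\psi)_k.
\end{align*}

\noindent{\bf Proof of \eqref{eq:h}:} The function $u=(u^{X_\perp h})_{\sigma_k}$ satisfies $Xu=-X_\perp h$, $u_k=W_k^\star h$ and $(X_\perp u)_k=0$. Its conjugate $\tu=H_{(k)}u-h$ has parity $\sigma_k$, equals $w^{(h)}$ on $\partial_+SM$, and solves $X\tu=-X_\perp W_k^\star h$. Lemma \ref{lem:int} gives $\tu=(u^{X_\perp W_k^\star h}+w^{(h)}_\psi)_{\sigma_k}$, so
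\[
-h=\tu_k=(W_k^\star)^2h+(w^{(h)}_\psi)_k.\qedhere
\]
\end{proof}

\subsection{Regularity of the terms}\label{sec:sense}

The function $u^F$ is in general singular at geodesics tangent to $\partial M$. The statement of Theorem \ref{thm:main} therefore requires, whichever proof is used, a check that the error operators can be applied twice. In \cite{M14} their mapping properties are studied for simple metrics. We treat all non-trapping ones. Embed $(M,g)$ in a closed surface, and let $\rho$ be a smooth function on it, lifted to the circle bundle, which near $\partial M$ is the signed distance to $\partial M$, positive inside $M$.

\paragraph{Strictly convex boundary.} We claim that {\em if $F\in C^\infty(SM)$ has parity $-\eps$, then $(u^F)_\eps\in C^\infty(SM)$}. It follows that $W_k$ and $W_k^\star$ preserve $\Omega_k$ and that $u,\tu$ above are smooth. This fact is known (see \cite[Lemma 2.3]{SU} for even $F$), and we include a proof for completeness.

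Extend $F$ smoothly. For $z=(x,v)\in SM$, set $t_\pm(z)=\pm\tau(x,\pm v)$ and $\Phi(z,t)=\int_0^tF(\varphi_s z)\,ds$. By the parity of $F$,
\begin{align}
2(u^F)_\eps(z)=\Phi(z,t_+(z))+\Phi(z,t_-(z)).\label{eq:sym}
\end{align}
The function $\tau$ is continuous on $SM$, zero on $S(\partial M)$ and smooth elsewhere \cite[Lemma 2.1]{SU}. So it suffices to work near a point $z_0\in S(\partial M)$. By strict convexity, $t\mapsto\rho(\varphi_tz_0)$ vanishes to order exactly two at $0$. The Malgrange preparation and division theorems \cite[Theorems 7.5.5 and 7.5.6]{Ho} then give, near $(z_0,0)$,
\begin{align*}
\rho(\varphi_tz)=eP,\qquad P=t^2+b_1(z)t+b_0(z),\qquad \Phi=QP+c_1(z)t+c_0(z),
\end{align*}
with all functions smooth and $e$ nowhere zero. The roots of $P$, with multiplicity, are $t_\pm(z)$. Thus \eqref{eq:sym} equals $2c_0-b_1c_1$, which is smooth.

\paragraph{Arbitrary boundary.} Here $u^F$ may have jumps. By a function we now mean a pair $(u,u_\partial)\in L^2(SM)\times L^2(\partial SM)$, whose second entry serves as the boundary value. Fourier components, parity parts and $H_{(k)}$ act on both entries. Let $d\Sigma^3$ and $d\Sigma^2$ be the Liouville measure and the induced boundary measure. For the divergence-free fields $Y=X,X_\perp$, define $Yu$ by Green's formula, as a continuous functional on $C^\infty(SM)$:
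\begin{align*}
\langle Yu,\phi\rangle:=-\int_{SM}u\,Y\phi\;d\Sigma^3-\int_{\partial SM}u_\partial\,\phi\,Y\rho\;d\Sigma^2.
\end{align*}
Such a functional $F$ is determined by its components $\langle F_j,\phi\rangle:=\langle F,\phi_{-j}\rangle$. Since $\eta_\pm\rho\in\Omega_{\pm1}$, the rule \eqref{eq:shift} remains true, and so does Lemma \ref{lem:conj}, with the same proof.

The geodesics tangent to $\partial M$ form a one-parameter family. Up to null sets, $SM$ is therefore filled by the open family of segments that meet the boundary only at their ends, and transversally, and $\partial SM$ is filled by those ends. In the coordinates $(z,t)\mapsto\varphi_tz$, $z\in\partial_+SM$, Santal\'o's formula reads $d\Sigma^3=\mu\,d\Sigma^2dt$ with $\mu=X\rho$, and we get
\begin{align*}
\langle Xu,\phi\rangle=\int_{\partial_+SM}\Big(\big[u_\partial\,\phi\big]_{t=0}^{t=\tau}-\int_0^\tau u\,\partial_t\phi\,dt\Big)\mu\,d\Sigma^2.
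\end{align*}
This only requires $u_\partial\in L^2(|\mu|\,d\Sigma^2)$, and we allow such boundary values when solving transport equations. The identity shows that for smooth $F$ the bounded function $u^F$ solves \eqref{eq:transport}. It also shows that $Xu=0$ exactly when, on almost every segment, $u$ is constant and equal to both of its end values.

Consequently \eqref{eq:transport} has at most one solution for any functional $F$, and as in \cite{M14} we take this problem as the definition of $u^F$. For $a,F,w$ as in Lemma \ref{lem:int}, with $a$ now a function in the present sense, $a(x,v)-\eps w_\psi(x,-v)$ is a solution. So $u^F$ exists and that lemma holds. The proof of Theorem \ref{thm:main} now applies unchanged. It shows that $u^{W_kf}$ and $u^{X_\perp W_k^\star h}$ exist, and that \eqref{eq:f} and \eqref{eq:h} hold as distributions in the interior of $SM$.

\section{Concluding comments}\label{sec:comments}

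\begin{itemize}
\item[$(i)$] By Lemma \ref{lem:conj}, the map $(u,f,h)\mapsto(\tu,(X_\perp u)_k,u_k)$ preserves the solutions of $Xu+f+X_\perp h=0$, and its square is $-Id$. Equations \eqref{eq:f} and \eqref{eq:h} are the $f$- and $h$-components of this relation, which explains their common form.

\item[$(ii)$] If $h$ does not vanish over $\partial M$, the proof gives \eqref{eq:h} with $w^{(h)}-h|_{\partial_+SM}$ in place of $w^{(h)}$. For example, take $k=0$ and $h=(x_1+ix_2)^n$, $n\ge1$, on the Euclidean unit disc. Then $X_\perp h=-iXh$, and the average of $h$ over the endpoints of the rays from $x$ is $\frac12h(x)$. Hence $W_0^\star h=\frac i2h$ and $-(w^{(h)}_\psi)_0=\frac34h-\frac12h=\frac14h$, in agreement with the remark following Theorem 1 in \cite{MP}.

\item[$(iii)$] Lemma \ref{lem:conj} uses only \eqref{eq:shift}. It therefore also holds with $X+A$ and $X_\perp-VA$ in place of $X$ and $X_\perp$, for any matrix of one-forms $A$, which is the setting of \cite{MP}.
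\end{itemize}

\end{document}
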